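# Residual strength and a proof of cellular buckling in I-beams under uniform bending

Claude

*Autonomous unpublished manuscript*

## Abstract

Cellular buckling of thin-flanged I-beams has so far been known from tests and from numerical continuation of a variational model. That model is treated here analytically, after an exact reduction to a single functional for the flange. For every beam in which lateral-torsional buckling is critical, the post-buckling moment is shown to depend on one stiffness-loss parameter that cannot exceed 15/64. A closed-form residual moment follows, which is sharp apart from a small shear correction. For sufficiently slender beams, the number of cells in the least-energy profile is shown to scale linearly with the excess lateral displacement, and the loss of moment with its 5/2 power. It is then proved that this profile cannot acquire its cells continuously: the number of jumps it must make tends to infinity with the slenderness.

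## 1 Introduction

Thin flanges make an I-beam efficient, but they also bring local buckling close to lateral-torsional buckling (LTB). The two modes then interact and the beam cannot sustain its critical moment. This has been studied through tests and effective width theory [1] and through finite strip analysis [2, 3]. Wadee and Gardner [4] formulated a variational model and solved it numerically for particular beams. They found a flange buckle that spreads from midspan through a sequence of snap-backs, a response known as *cellular buckling* [5].

Similar models have since been applied to I-section struts [6] and stiffened plates [7], and the snap-backs have been found to fade when the flange–web joint is stiffened [8]. These findings are also numerical. Analytical results exist for neighbouring problems:

- Luongo [9] and Coman [10] obtained localized modes at a secondary bifurcation asymptotically, for a system of elastically restrained beams.
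- Peletier [11] proved the existence of minimizers, and their convergence to a periodic state, for a strut on a nonlinear foundation.
- Snaking has been proved with computer assistance for certain autonomous reversible equations [12].

None of these covers the beam model, in which the compression varies along the span and two displacement fields are coupled. It appears not to have been established that its cells must arrive by jumps, how many cells form, or how far the moment can fall.

The current work addresses these questions with no term of the energy in [4] altered. Theorem 1 gives the residual moment at any slenderness and on every equilibrium branch. Theorem 2 gives the growth laws and the jumps for slender beams. The results are compared with the data in [4], their limitations are discussed, and conclusions follow.

## 2 Variational formulation

### 2.1 Interactive buckling model

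Consider a simply-supported beam of length $L$ and depth $h$ under a uniform moment $M$. The flanges have width $b$, thickness $t$ and plate rigidity $D=Et^3/[12(1-\nu^2)]$. The torsional rigidity is $GJ$, and $I_y=b^3t/6$, $\psi=b/L$, $\lambda=h/2L$.

The amplitudes of lateral displacement and twist are $q_sL$ and $q_\phi$. The top and bottom flanges have sways $A_t=q_s+\lambda q_\phi>0$ and $A_b=q_s-\lambda q_\phi$, and independent tilts $T_t$ and $T_b$. The more compressed top outstand also has in-plane and out-of-plane displacements $\xi u(z)$ and $\xi w(z)$, where $\xi$ runs from 0 at the web to 1 at the tip. Its strains are:

$$\varepsilon_z=\xi\Big(u'-\frac{\pi^2\psi}{2}T_t\sin\frac{\pi z}{L}\Big)+\frac{\xi^2w'^2}{2},\qquad \gamma=\pi(A_t-T_t)\cos\frac{\pi z}{L}-\frac2b(u+\xi ww').$$

Up to sign, the other three outstands have the same strains with $u=w=0$ and their own flange's sway and tilt. The total potential energy of [4] is:

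$$\begin{aligned}V={}&\sum_{\rm outstands}\frac{bt}{4}\int_0^L\!\!\int_0^1(E\varepsilon_z^2+G\gamma^2)\,d\xi\,dz+\frac{\pi^2GJ}{4L}q_\phi^2-\frac{\pi^2}{2}Mq_sq_\phi\\&+\int_0^L\Big[\frac{Db}{12}w''^2+\frac{2D(1-\nu)}{b}w'^2+\frac{M}{2h}u'\Big]dz.\end{aligned}\tag{1}$$

The only essential conditions are $w(0)=w(L)=0$. Symmetry about midspan, which was imposed in the computations of [4], is not assumed.

### 2.2 Reduced potential energy

Define $s=E\pi^2\psi^2/12G$ and $P=\pi^2EI_y/[(1+s)L^2]$. The substitution $\hat u=u+\frac12\pi bT_t\cos(\pi z/L)$ removes the tilt from the strains of the buckling outstand. It also gives $\int u'=\int\hat u'+\pi bT_t$.

When $w=0$, the minimizing $\hat u$, denoted $\hat u_0$, solves a linear equation. Its tip compression $\kappa=-\hat u_0'$ and shear strain $\gamma_0$ are:

$$\kappa=\frac{\pi^2\psi A_t}{2(1+s)}\sin\frac{\pi z}{L}+\frac{3M}{Ebht}\,g,\qquad G\gamma_0=\frac{Eb}{6}\kappa'.$$

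Here $g$ is an end layer, satisfying $g''=12Gg/Eb^2$ with $g=1$ at both supports.

An unbuckled outstand with sway $A$ and tilt $T$ stores the energy $\frac18\pi^2GbtL[sT^2+(A-T)^2]$, whose minimum over $T$ is $\pi^2LPA^2/16$. The work term in $T_t$ adds $\pi bMA_t/[2h(1+s)]$ to this minimum for one top outstand. The work term in $\hat u'$ subtracts the same amount for the other. Their remaining contributions depend on $M$ alone.

On expanding about $\hat u_0$, the terms linear in $\hat u-\hat u_0$ vanish. After one integration by parts, the products of $\kappa$ and $\gamma_0$ with the strains quadratic in $w$ give $Ebt\int(\kappa''w^2/24-\kappa w'^2/16)\,dz$.

Now introduce the length and strain scales:

$$l=\frac{b}{\sqrt{24(1-\nu)}},\qquad \kappa_l=\frac{8t^2}{3(1+\nu)b^2}.$$

Henceforth $z$, $w$ and $u$ stand for $z/l$, $w/2t$ and $l(\hat u-\hat u_0)/4t^2$, and $\theta=w'$. The parameters are:

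$$\eta=\frac{\pi l}{L},\quad \ell=\frac\pi\eta,\quad \alpha=144(1-\nu^2),\quad \mu^2=\frac{36}{\alpha},\quad \Lambda=\frac{\pi^2\psi A_t}{2(1+s)\kappa_l},\quad p=\frac{3M}{Ebht\kappa_l}.$$

Thus $s=\alpha\eta^2/36$ and $g=\cosh\mu(z-\ell/2)/\cosh(\mu\ell/2)$. The parameter $\Lambda$ is proportional to the lateral displacement of the compression flange. With the tilts eliminated and terms in $M$ alone omitted, (1) becomes exactly:

$$V=\frac{\pi^2LP}{8}(A_t^2+A_b^2)+\frac{\pi^2GJ}{4L}q_\phi^2-\frac{\pi^2}{2}Mq_sq_\phi+\frac{Ebt^3\kappa_l}{4l}\,F,\tag{2}$$

$$F=\int_0^\ell\mathcal L\,dz,\qquad \mathcal L=w''^2+(1-f)\theta^2+\tfrac23f''w^2+Q,\qquad f=\Lambda\sin\eta z+pg.\tag{3}$$

Writing $n_1=\xi u'+\frac12\xi^2\theta^2$ and $n_2=u+\xi w\theta$, the stretching energy is:

$$Q=\int_0^1(\alpha n_1^2+12n_2^2)\,d\xi=\frac\alpha3\big(u'+\tfrac38\theta^2\big)^2+\frac{\alpha\theta^4}{320}+12\big(u+\tfrac12w\theta\big)^2+w^2\theta^2.\tag{4}$$

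### 2.3 Linear eigenvalue analysis

The functional may be written as $F=\int(w''^2+\theta^2+Q)\,dz-X-pY$, where:

$$X=\Lambda\int_0^\ell\big(\theta^2+\tfrac23\eta^2w^2\big)\sin\eta z\,dz,\qquad Y=\int_0^\ell g\big(\theta^2-\tfrac23\mu^2w^2\big)dz.$$

With $F=0$, equation (2) gives the LTB moment $M_{\rm cr}=\sqrt{P(GJ+Ph^2/4)}$ found in [4].

The straight beam buckles locally at $p=p_l$, the largest $p$ for which $pY\le\int(w''^2+\theta^2)\,dz$ for all admissible $w$. Clearly $p_l\ge1$. A fixed, rapidly oscillating trial function near a support shows that $p_l$ stays bounded as $\eta\to0$. The model is intended for beams in which LTB comes first, so $0\le p\le p_l$ is assumed throughout.

### 2.4 Equilibrium equations

Variation of $u$ and $w$ gives:

$$\big(u'+\tfrac38\theta^2\big)'=\mu^2\big(u+\tfrac12w\theta\big),\qquad w''''-(q\theta)'+rw=0,\tag{5}$$

$$q=1-f+\alpha\big(\tfrac14u'+\tfrac1{10}\theta^2\big)+4w^2,\qquad r=\tfrac23f''-6u'+4\theta^2.$$

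Since $\Lambda\,\partial F/\partial\Lambda=-X$, variation of $q_s$ and $q_\phi$ gives:

$$(1-\omega)PLq_s=\big(M+\tfrac12\omega Ph\big)q_\phi,\qquad \big[GJ+\tfrac14(1-\omega)Ph^2\big]q_\phi=\big(M+\tfrac12\omega Ph\big)Lq_s,\tag{6}$$

where:

$$\omega=\frac{3\alpha X}{64(1+s)\Lambda^2\ell}.\tag{7}$$

The fraction of its lateral secant stiffness that the compression flange has lost is $2\omega$.

A *minimizer* will mean a pair $(u,w)$ that minimizes $F$ for given $\Lambda$ and $p$. It is the flange profile of least energy for the current lateral displacement and moment.

## 3 Post-buckling moment

Setting the determinant of (6) to zero gives:

$$M=\sqrt{(1-\omega)P\big[GJ+\tfrac14(1-\omega)Ph^2\big]}-\tfrac12\omega Ph.\tag{8}$$

This is the classical moment for a beam with one weakened flange. Representing local buckling by a reduced stiffness goes back to Cherry [1] and, for columns, to van der Neut [13]. Here the reduction is exact, and it can be bounded without solving (5).

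At an equilibrium, the variation $(\delta u,\delta w)=(2u,w)$ gives $X=2\int Q+\int(w''^2+\theta^2)-pY$. Since $p\le p_l$:

$$F=-\int Q\,dz,\qquad X\ge2\int Q\,dz.\tag{9}$$

Next, consider the identity:

$$X=\Lambda\int_0^\ell\!\!\int_0^1\big[10\xi^2n_1\sin\eta z+\eta(2+\xi)n_2\cos\eta z\big]d\xi\,dz.$$

To verify it, integrate over $\xi$ to obtain $(\frac52u'+\theta^2)\sin\eta z+\eta(\frac52u+\frac43w\theta)\cos\eta z$. The terms in $u$ form the derivative of $\frac52u\sin\eta z$, and the last term is integrated by parts.

The Cauchy–Schwarz inequality and (9) now give:

$$X^2\le\frac{\Lambda^2\ell}{2}\Big(\frac{20}{\alpha}+\frac{19\eta^2}{36}\Big)\int Q\,dz\le\frac{5(1+s)\Lambda^2\ell}{\alpha}\,X.$$

Hence $0\le\omega\le15/64$.

To assess sharpness, take $u=0$ and $w=\sqrt\Lambda\,w_0$. Let $w_0$ run through ever finer smooth corrugations, with $w_0\to0$ uniformly and $w_0'^2\to(10/\alpha)\sin\eta z$ in $L^2$. Taking $\Lambda\to\infty$ first shows that $\limsup\,(\min F)/\Lambda^2\le-5\ell/2\alpha$. By (9), $X\ge-2F$, which bounds $\omega$ from below for minimizers.

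Finally, the square root in (8) lies between $(1-\omega)M_{\rm cr}$ and $\sqrt{1-\omega}\,M_{\rm cr}$, and $Ph/2\le M_{\rm cr}$. The following has therefore been proved.

**Theorem 1.** *Every equilibrium with $\Lambda>0$ and $0\le p\le p_l$ satisfies (8), with $0\le\omega\le15/64$ and $\omega/2\le1-M/M_{\rm cr}\le2\omega$. In particular:*

$$M\ \ge\ M_{\rm res}=\frac78\sqrt{P\Big(GJ+\frac{49}{256}Ph^2\Big)}-\frac{15}{128}Ph\ \ge\ \frac{17}{32}M_{\rm cr}.\tag{10}$$

*For minimizers, $\liminf_{\Lambda\to\infty}\omega\ge15/[64(1+s)]$.*

## 4 Cellular buckling

In this section $\eta$ is small, $\Lambda=1+d$ with $0\le d\le1$, and $0\le p\le\rho p_l$ for a fixed $\rho<1$. The positive constants $c$ and $C$ depend only on $\nu$ and $\rho$, and may change from line to line. Write:

$$a=\Lambda\sin\eta z-1,\qquad y=\eta z-\frac\pi2,\qquad \Pi=w''^2+\theta^4+w^2\theta^2+u^2+u'^2.$$

From (4), $w''^2+Q\ge c_0\Pi$ for some $c_0>0$. Also, $f$ and $f''$ are bounded and $f''\ge-2\eta^2$.

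Cells are counted by $N$, the number of zeros of $w$ between the stations $z=1/\eta$ and $z=\ell-1/\eta$. It will be shown that zeros of a minimizer can neither form between these stations nor pass them, and yet that $N$ must grow with $d$.

### 4.1 Zeros of the local mode

**Lemma 1.** *Minimizers exist and are smooth. If $w\not\equiv0$, every interior zero of $w$ is simple.*

*Proof.* The negative terms in $F$ are bounded by a multiple of $(\int\theta^4)^{1/2}$, so the direct method applies in $H^1\times H^2$. The first of equations (5) gives $u\in H^2$, the second then gives $w\in H^4$, and repetition gives smoothness.

Suppose $w=\theta=0$ at $z_0$. Reversing the sign of $w$ for $z>z_0$ gives an admissible function with the same energy. This function is a minimizer and hence smooth, which forces $w''=w'''=0$ at $z_0$. The second of equations (5), regarded as a linear equation for $w$, then gives $w\equiv0$. ∎

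Splicing arguments of this kind are standard for second-order Lagrangians; see [14].

### 4.2 Bounds on the deformation

**Lemma 2.** *Every minimizer satisfies $|w|+|\theta|+|u|\le C$.*

*Proof. Step 1: local energy.* The density obeys $\mathcal L\ge c_0\Pi-C_0\theta^2-2\eta^2w^2$. Call a point *moderate* if $|w|$, $|\theta|$ and $|u|$ are all at most $K_0=\max(1,2C_0/c_0)$. At any other point $\Pi\ge K_0\theta^2$, so $C_0\theta^2\le c_0\Pi/2$.

Given $z$, let $\Omega$ run from the last moderate point at or before $z-1$ to the first at or after $z+1$. Where there is no such point, let it run to the support. The moderate points in $\Omega$ have measure at most 2. Moreover, $w^2\le K_0^2+2(\ell\int_\Omega\Pi)^{1/2}$ on $\Omega$. Therefore $\int_\Omega\mathcal L\ge c\int_\Omega\Pi-C$.

Compare with a profile that vanishes on $\Omega$, except for unit transitions matching $(u,w,\theta)$ at the moderate ends. Its energy is at most $C$, so $\int_\Omega\Pi\le C$. This bounds $\theta$ and $u$. It also gives $\int\Pi\le C$ over any interval on which $|w|>K_0$.

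*Step 2: amplitude.* Suppose that $w_*=\max|w|=w(z_*)$ is large. For $K_0<\tau<w_*/2$, let $(z_1,z_2)$ be the component of $\{w>\tau\}$ containing $z_*$. Its length exceeds 2 because $\theta$ is bounded. Set:

$$m(\tau)=\int_{z_1}^{z_2}\Pi\,dz\le C,\qquad \Gamma_i=\tau^2\theta(z_i)^2+u(z_i)^2.$$

Fix a function $\chi$ on $[0,1]$ that is orthogonal to $e^{\pm\mu z}$ and has $\chi(0)=\chi(1)=\chi'(1)=0$ and $\chi'(0)=1$. Extend it by zero. On $(z_1,z_2)$ compare with:

$$\tilde w=\tau+\theta(z_1)\chi(z-z_1)-\theta(z_2)\chi(z_2-z),$$

taking $u$ linearly to zero over the same two unit intervals.

The orthogonality removes the term $pg''\tau\chi$ from the comparison. Also, $-\int f''(w^2-\tau^2)\le C\eta w_*^2$. Minimality thus gives $m\le C(\Gamma_1+\Gamma_2)+C\eta w_*^2$. The last term can be absorbed when $w_*$ is large, since $m\ge\int w^2\theta^2\ge c\eta w_*^4$. Hence $m\le C\max\Gamma_i$.

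For almost every $\tau$ and each $i$, $-m'\ge\Gamma_i/|\theta(z_i)|\ge\tau\sqrt{\Gamma_i}$. It follows that $-(\sqrt m)'\ge c\tau$. As $m$ is decreasing, integration gives $c(w_*^2/4-K_0^2)\le\sqrt C$, which bounds $w_*$. ∎

**End layers.** Let $R=\eta^{-1/2}$. Cut $\theta$ off smoothly between $R/2$ and $R$, and restore $\int\theta=0$ by a smooth bump spread over $1<\eta z<2$. The new function has $\int(w''^2+\theta^2)$ at most $1+C\sqrt\eta$ times the original integral over $(0,R)$. Applying the definition of $p_l$ to it, and using the exponential decay of $g$, gives:

$$p\int_0^{\ell/2}g\big(\theta^2-\tfrac23\mu^2w^2\big)dz\le\frac{1+\rho}{2}\int_0^R(w''^2+\theta^2)\,dz+C\eta^2.\tag{11}$$

The same holds at the other support. On $(0,R)$, $a=-1+O(\sqrt\eta)$. The terms in $p$ may therefore be dropped from any lower estimate, provided $w''^2-a\theta^2$ is multiplied by a positive constant on the two end intervals and an error $O(\eta^2)$ is allowed.

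**Lemma 3.** *Let $0\le\varphi\le1$ equal 1 on $(0,R)$ and be supported in the left-hand part of $\{a\le0\}$. If $|\varphi'|+|\varphi''|\le\beta\sqrt\varphi$ with $\beta\ge\eta$, then every minimizer satisfies:*

$$\int\varphi\,(\Pi+|a|\theta^2)\,dz\le C\beta^2/\eta.$$

*Proof.* The variation $(\delta u,\delta w)=(2\varphi u,\varphi w)$ gives $\int\varphi(\mathcal L+Q)\,dz=-\int\mathcal R\,dz$, where:

$$\mathcal R=w''(2\varphi'\theta+\varphi''w)+(1-f)\varphi'\theta w+\varphi'\!\int_0^1\!\big[\alpha n_1(2\xi u+\xi^2\theta w)+12n_2\xi w^2\big]d\xi.$$

By Lemma 2, $|\mathcal R|\le C\beta\sqrt\varphi\,(w''^2+Q+|a|\theta^2)^{1/2}$, up to exponentially small terms. By (11), the left side is at least $c\int\varphi(w''^2+Q+|a|\theta^2)-C\eta$. Young's inequality completes the proof. ∎

### 4.3 Deflection outside the cellular zone

**Lemma 4.** *There are $d_0,\eta_0>0$ such that, for $d\le d_0$ and $\eta\le\eta_0$, no minimizer has $w=0$ at $z=1/\eta$ or $z=\ell-1/\eta$.*

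*Proof.* Let $x_1=\pi/2-e^{-2\pi}$. Choose $d_0>0$ and $x_2\in(x_1,\pi/2)$ with $(1+d_0)\sin x_2<1$. Suppose that $w(1/\eta)=0$ along a sequence of minimizers with $\eta\to0$ and $\Lambda$ convergent.

Lemma 3 with $\beta=C\eta$ gives $\int_0^{x_2/\eta}(\Pi+\theta^2)\le C\eta$. A subsequence of the functions $w(x/\eta)$ therefore converges, uniformly and weakly in $H^1(0,x_2)$, to some $W$ with $W(0)=W(1)=0$. Define:

$$\mathcal G[W]=\int_0^{x_1}\big[(1-\Lambda\sin x+W^2)W'^2-\tfrac23\Lambda W^2\sin x\big]dx.$$

By averaging, there is a point $z_\eta\in(x_1/\eta,\,x_1/\eta+R)$ at which $\theta^2+u^2\le C\eta^{3/2}$. The inequality $Q\ge w^2\theta^2$, estimate (11) and lower semicontinuity give:

$$\liminf\ \eta^{-1}\!\int_0^{z_\eta}\mathcal L\,dz\ \ge\ \mathcal G[W].$$

Let $\tilde W$ be smooth, with the same values as $W$ at $0$ and $x_1$. On $(0,z_\eta)$ take $\tilde w=\tilde W(\eta z)+o(1)\eta z$, matching $w(z_\eta)$, and $\tilde u=-\tilde w\tilde w'/2$. Corrections of size $O(\eta^{3/4})$ on the last unit interval match $\theta$ and $u$ as well. By (4), this profile has energy $\eta\,\mathcal G[\tilde W]+o(\eta)$. Hence $W$ minimizes $\mathcal G$ for its end values.

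One of $\pm|W|$ has the same end values and energy, and so is also a minimizer. Minimizers of $\mathcal G$ solve a regular second-order equation and are continuously differentiable. Thus $W'(1)=0$, and uniqueness gives $W\equiv0$. The quadratic part of $\mathcal G$ must then be non-negative on functions that vanish at both ends.

This is false. With $\sigma=\pi/2-x$, take the Hardy-type function $\tilde W=\sigma^{-1/2}\sin(\frac12\log\sigma)$ for $e^{-2\pi}<\sigma<1$, and zero elsewhere. It satisfies $\int\sigma^2\tilde W'^2=\frac12\int\tilde W^2$. On this range $1-\Lambda\cos\sigma\le\sigma^2/2$ and $\Lambda\cos\sigma\ge\frac12$. The quadratic part is therefore at most $(\frac14-\frac13)\int\tilde W^2<0$. The other station follows by reflection. ∎

### 4.4 Energy of the cells

From now on $\eta^{1/4}\le d\le d_0$, and $o(1)$ refers to $d\to0$, uniformly in $\eta$ and $p$. With $a_+=\max(a,0)$, let:

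$$I=\int a_+^3\,dz=\frac{32\sqrt2}{35}\,\frac{d^{7/2}}{\eta}\,(1+o(1)).$$

**Upper bound.** Put $Z=y/\sqrt d$ and $\hat a=1-Z^2/2$. Take $w=\sqrt d\,S(Z)\sin\vartheta$, with $\vartheta'=\sqrt d\,k(Z)$ and $u=-w\theta/2$. Here $S$ is smooth with compact support in $\{\hat a>0\}$, and $k$ is smooth and positive there.

The terms containing $\alpha$ have relative size $O(d)$, and derivatives of $S$ and $k$ have relative size $O(\eta/d)$. Averaging over the phase gives:

$$F=\frac{d^{7/2}}{\eta}\Big[\int\big(\tfrac12k^4S^2-\tfrac12\hat ak^2S^2+\tfrac18k^2S^4\big)dZ+o(1)\Big].$$

The integrand equals $-2\hat a^3/27$ when $k^2=\hat a/3$ and $S^2=4\hat a/3$, and this choice can be approximated arbitrarily well. A similar competition selects the period in Müller's model of microstructure [15].

**Lower bound.** By Lemma 2, (4) and (11):

$$F\ge\int_{a>0}\big[w''^2+(w^2-a)\theta^2\big]dz-C\eta.\tag{12}$$

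Define $H(z,w)=\frac12\int_0^w(a-v^2)_+\,dv$. Then $|H|\le a_+^{3/2}/3$ and $|H_z|\le C\eta d$. Completing the square:

$$\begin{aligned}w''^2+(w^2-a)\theta^2&\ge w''^2+2Hw''+2H_z\theta-(2H\theta)'\\&\ge-H^2-C\eta d-(2H\theta)'.\end{aligned}\tag{13}$$

Since $H$ vanishes where $a=0$, the last term integrates to zero. Combining the two bounds:

$$-\big(\tfrac19+o(1)\big)I\le\min F\le-\big(\tfrac2{27}-o(1)\big)I.\tag{14}$$

The lower bound used only the boundedness of the profile. It therefore holds for the same profile with $d$ replaced by $2d$, a change that lowers $F$ by $dX/\Lambda$. Hence $dX\le CI$. Conversely, (12) gives $-F\le dX+C\eta$. Retaining the positive terms that were discarded in (12) then bounds $\int\Pi$. Thus:

$$c\,\frac{d^{5/2}}{\eta}\le X\le C\,\frac{d^{5/2}}{\eta},\qquad \int_0^\ell\Pi\,dz\le C\,\frac{d^{7/2}}{\eta}.\tag{15}$$

### 4.5 Number of cells

**Lower bound.** Repeat (13) between successive zeros, with $H$ replaced by $H-\frac16a_+^{3/2}\operatorname{sgn}w$. This function has modulus at most $a_+^{3/2}/6$, but it jumps at each zero $z_i$ in $\{a>0\}$. Consequently:

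$$F\ge-\big(\tfrac1{36}+o(1)\big)I-\tfrac23d^{3/2}\sum|\theta(z_i)|.$$

Since $1/36<2/27$, estimate (14) forces $\sum|\theta(z_i)|\ge cd^2/\eta$. The slope vanishes between successive zeros, so by (15):

$$\sum\theta(z_i)^2\le C+2\int_{a>0}|\theta w''|\,dz\le Cd^3/\eta.$$

The Cauchy–Schwarz inequality gives $N\ge cd/\eta$.

**Upper bound.** Take three successive half-waves, and let $z_1<z_2<z_3$ be points where $|w|$ is greatest on each. By Lemma 1, the values $w(z_j)$ alternate in sign. Put $\Omega_j=(z_j,z_{j+1})$ and $\Delta_j=|w(z_{j+1})-w(z_j)|$. Define:

$$\zeta=\frac{w-w(z_1)}{\Delta_1}\ \text{ on }\Omega_1,\qquad \zeta=\frac{w-w(z_3)}{\Delta_2}\ \text{ on }\Omega_2.$$

Then $\zeta\in H_0^2(z_1,z_3)$ and $|\zeta|\le1$. Also $|w|\le\Delta_j$ on $\Omega_j$.

Multiply the second of equations (5) by $\zeta$ and integrate by parts, including the term $u'w\zeta$. The contributions of $\Omega_1$ and $\Omega_2$ sum to zero. On at least one of them, denoted $\Omega$:

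$$e:=\int_\Omega w''^2\le\int_\Omega\Big[q_-\theta^2+\Delta^2\big(|f''|+4\theta^2\big)+12\Delta|u\theta|\Big]dz,$$

where $q_-=\max(-q,0)\le a_++pg+\alpha|u'|/4$.

On $\Omega$, $\theta^2\le|\Omega|e$ and $\Delta^2\le|\Omega|^3e$. Dividing by $e$ and applying the Cauchy–Schwarz inequality to the terms in $u$ gives a Lyapunov-type alternative. At least one of the following quantities exceeds a fixed $c$:

$$|\Omega|\int_\Omega(a_++pg),\qquad |\Omega|^3\int_\Omega(u'^2+\theta^2+|f''|),\qquad |\Omega|^5\int_\Omega u^2.$$

Sum over disjoint triples of half-waves and use Hölder's inequality. The number of zeros in a zone of length $\ell_0$ is then at most:

$$C\Big\{1+\Big[\ell_0\!\int(a_++pg)\Big]^{1/2}+\Big[\ell_0^3\!\int(u'^2+\theta^2+|f''|)\Big]^{1/4}+\Big[\ell_0^5\!\int u^2\Big]^{1/6}\Big\}.\tag{16}$$

Between the two stations, $g$ is exponentially small and $|f''|\le C\eta^2$. In the central zone $|y|\le3\sqrt d$, the length is $\ell_0=6\sqrt d/\eta$. By (15), each term of (16) is $O(d/\eta)$.

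Outside this zone, $a\le-d$. Lemma 3, with a cut-off over $2\sqrt d<|y|<3\sqrt d$ and $\beta=C\eta/\sqrt d$, gives $\int\Pi\le C\eta/d$ and $\int\theta^2\le C\eta/d^2$ there. Since $\eta\le d^4$, expression (16) for each outer zone is at most:

$$C\big[(\eta d)^{-1/2}+\eta^{-2/3}d^{-1/6}\big]\le Cd^{7/6}/\eta.$$

### 4.6 Sequence of jumps

**Theorem 2.** *Fix $\nu$ and $\rho<1$. There are positive constants $d_0$, $c$, $C$ and $K$ for which the following hold whenever $\eta^{1/4}\le d\le d_0$ and $0\le p\le\rho p_l$.*

1. *Every minimizer has $cd/\eta\le N\le Cd/\eta$. All but $Cd^{7/6}/\eta$ of these zeros lie in $|y|\le3\sqrt d$.*
2. *Every minimizer has $cd^{5/2}\le\omega\le Cd^{5/2}$. In equilibrium, $1-M/M_{\rm cr}$ obeys bounds of the same form.*
3. *If $Kd\le d_0$, no family of minimizers with $w$ varying continuously in $C^1$ joins $\Lambda=1+d$ to $\Lambda=1+Kd$, however $p$ varies. For fixed $p$, two minimizers with different $N$ coexist at some $\Lambda$ in this interval.*

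*Proof.* Part 1 was obtained in §4.5. Part 2 follows from (7), (15) and Theorem 1.

For part 3, choose $K>C/c$. By Lemmas 1 and 4, the zeros are simple and avoid both stations. Hence $N$ is unchanged by small $C^1$ perturbations and is constant along any continuous family of minimizers within the interval. By part 1, however, $N$ is strictly greater at $Kd$ than at $d$.

For fixed $\eta$ and $p$, the minimizing profiles $w$ over the interval form a compact set in $C^1$. The values of $\Lambda$ that admit a minimizer with a given $N$ therefore form a closed set. Finitely many such sets cover the interval and none contains both ends, so two of them meet. ∎

The range $[\eta^{1/4},d_0]$ contains at least $c\log(1/\eta)$ disjoint intervals $[d,Kd]$ when $\eta$ is small. The least-energy profile must therefore jump at least $c\log(L/b)$ times. Any continuous equilibrium path through this range must contain non-minimizing states in each such interval.

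The theorem is uniform in $p$, so the dependence of $p$ on the falling moment need not be resolved. For any fixed cross-section, $M_{\rm cr}\to0$ as $L\to\infty$ while $p_l\ge1$. The hypothesis on $p$ thus holds up to $M_{\rm cr}$ for all sufficiently long beams.

## 5 Comparison with existing results and discussion

The section tested in [4] has $h=71$ mm, $I_y=1.71\times10^5$ mm⁴ and $J=1.86\times10^3$ mm⁴, with $E=205$ kN/mm² and $\nu=0.3$. Table 1 evaluates (10) for the three tests in which LTB was critical. The measured value is the reported peak moment ratio reduced by the reported initial drop.

**Table 1.** Residual moment bound and post-buckling moments measured in [4].

| Test | $L$ (mm) | $M_{\rm res}/M_{\rm cr}$ | Measured $M/M_{\rm cr}$ |
|---|---|---|---|
| 1 | 3200 | 0.74 | 0.88 |
| 2 | 3200 | 0.74 | 0.84 |
| 3 | 3000 | 0.73 | 0.82 |

All three lie above the bound, although the specimens were imperfect and yielded locally. For these beams $s<0.002$, so the limiting value of $\omega$ is determined to within 0.2%.

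Theorem 2 places of order $d\,L/b$ cells in a zone of length of order $L\sqrt d$. The mean wavelength is therefore of order $b/\sqrt d$. It shortens as the zone spreads, as was seen numerically in [4].

The limitations are as follows.

- **Range.** Theorem 1 applies at practical proportions. Theorem 2 is asymptotic, and the $d_0$ produced by its proof is very small. It does not certify a particular test specimen.
- **Nature of the jumps.** They are jumps of the least-energy profile and may involve a change of symmetry. The proof does not locate limit points, and it does not show that each jump adds exactly one cell or changes the moment discontinuously. The guaranteed number of jumps is logarithmic in $L/b$, whereas the number of cells is linear.
- **Assumptions of the model.** The major-axis bending stress reaches the buckling outstand only through the end layer $pg$. Also, the terms $w^2\theta^2$ and $f''w^2$, which select the wavelength and hold the zeros in place, arise from the shear strain with the transverse in-plane displacement neglected. Admitting that displacement would change the analysis.

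Rotational restraint from the web would add a positive multiple of $w^2$ to (3). In a slender beam this would outweigh the negative $O(\eta^2)$ term on which Lemma 4 depends. This is consistent with the loss of snap-backs reported for struts in [8], but it does not prove that loss.

## 6 Concluding remarks

The interactive buckling model for an I-beam under uniform bending has been reduced exactly to one functional for the vulnerable outstand. Whenever LTB is critical, no equilibrium of the model carries less than the closed-form moment (10). For slender beams, the cell count and the loss of moment have been bounded above and below with matching exponents. The least-energy profile has been proved to gain its cells only by jumps, of which there are arbitrarily many as the slenderness increases. Showing that the number of jumps is proportional to the number of cells, and extending the proof to practical slenderness, remain open.
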